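\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\BAD}{\mathrm{BAD}}
\newcommand{\GOOD}{\mathrm{GOOD}}

\title[Ballisticity of biased random walk in random conductances]{A short proof of the ballisticity criterion for biased random walk in positive random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fribergh [\emph{Ann. Probab.} \textbf{41} (2013) 3910--3972] showed that the biased random walk in i.i.d.\ positive conductances on $\Z^d$, $d\geq2$, has a deterministic velocity, which is nonzero exactly when the conductances are integrable. He also found the displacement exponent for heavy-tailed conductances. We give a short proof of the whole theorem. It combines a spectral gap, uniform in the volume, for the walk observed at good vertices with a first moment count among the first $N$ vertices visited. It needs no exit estimate for large boxes and no upper bound on the tail of the regeneration distance.
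\end{abstract}

\maketitle

\section{Introduction}

A random walk in a random environment can go to infinity in a fixed direction and still have zero speed, because it is held for long periods in small atypical regions. To decide whether this happens in a given model, one has to control both the way the walk explores space and the time it loses in these traps. On $\Z^d$ with $d\geq2$ the first task is usually the harder one. See \cite{Zeitouni} for background.

Biased walks in random conductances are a basic family of examples. On a supercritical percolation cluster, Berger, Gantert and Peres \cite{BGP} (in the plane) and Sznitman \cite{Sznitman} found positive speed for weak bias and zero speed for strong bias, and Fribergh and Hammond \cite{FH} proved that the transition is sharp. When the conductances are bounded away from $0$ and $\infty$, Shen \cite{Shen} showed that the speed is positive for every bias.

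Arbitrary positive i.i.d.\ conductances were treated by Fribergh \cite{F}: the speed is positive if and only if their mean is finite, whatever their law near $0$. His proof takes about sixty pages. It establishes an exponential estimate on the side through which the walk leaves a large box, then shows that the walk soon reaches a new maximum surrounded by moderate conductances, and then derives polynomial tails for a Markovian regeneration structure. Fribergh and Kious \cite{FK} later made the regeneration blocks independent and obtained scaling limits, which were extended to the quenched setting in \cite{FLS,DS}. These papers build on the estimates of \cite{F}, and we know of no proof of the theorem that avoids them.

The aim of this paper is to give such a proof. Apart from textbook facts, the only result we quote is the exponential bound on the number of contours in $\Z^d$.

\section{Model}

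Let $d\geq2$ and let $P_*$ be a probability measure on $(0,\infty)$, with expectation $E_*$. An environment $\omega$ assigns a number $c_*(e)$ to each nearest-neighbor edge $e$ of $\Z^d$. Under $\bP$ these numbers are i.i.d.\ with law $P_*$. Fix $\ell=\lambda\vec\ell$, where $\lambda>0$ and $\vec\ell$ is a unit vector of $\R^d$. For neighbors $x\sim y$ put
\[
c^\omega(x,y)=c_*([x,y])\,e^{(x+y)\cdot\ell},\qquad
\pi^\omega(x)=\sum_{z\sim x}c^\omega(x,z),\qquad
p^\omega(x,y)=\frac{c^\omega(x,y)}{\pi^\omega(x)}.
\]
We write $P^\omega_x$ for the law of the Markov chain $(X_n)$ with kernel $p^\omega$ started at $x$. This chain is reversible with respect to $\pi^\omega$. The annealed law $\PR=\bP\times P^\omega_0$ is the joint law of the environment and of the walk started at $0$.

\section{Results}

We prove the following two statements, which are Proposition~3.1 and Theorem~3.1 of \cite{F}.

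\begin{proposition}\label{transience}
$\PR$-almost surely, $X_n\cdot\vec\ell\to\infty$.
\end{proposition}

\begin{theorem}\label{main}
There is a deterministic $v\in\R^d$ such that $X_n/n\to v$, $\PR$-a.s. Furthermore:
\begin{enumerate}
\item if $E_*[c_*]<\infty$, then $v\cdot\vec\ell>0$;
\item if $E_*[c_*]=\infty$, then $v=0$;
\item if $\ln P_*[c_*>n]/\ln n\to-\gamma$ with $\gamma<1$, then
\[
\lim_{n\to\infty}\frac{\ln (X_n\cdot\vec\ell\,)}{\ln n}=\gamma,\qquad\PR\text{-a.s.}
\]
\end{enumerate}
\end{theorem}

The velocity is constructed in Proposition~\ref{LLN}, and the three assertions are deduced from Propositions~\ref{upper} and~\ref{lower}. Two observations account for the brevity of the proof.

\begin{enumerate}
\item Call a vertex good if an infinite directed path of moderate conductances starts from it. The walk observed at good vertices has a spectral gap which does not depend on the volume (Proposition~\ref{gap}). The corresponding bound in \cite{F} is $cL^{-(d+1)}$ in a box of height $L$. With a uniform gap, a union bound shows that this walk advances linearly.

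\item We measure progress by the number $N$ of distinct vertices visited. The walk knows nothing about a box before entering it, so a sufficiently unlikely local event occurs, on average, at a small fraction of these $N$ vertices (Lemma~\ref{sampling}). We use this three times. Most visited vertices are good, so the walk makes of order $N$ new maxima. Few visited vertices touch an extreme conductance, so the number of regenerations is also of order $N$. Few visited vertices are deep inside a trap, so the time spent is of order $N$ when $E_*[c_*]<\infty$.
\end{enumerate}

In this way the box estimate of \cite[Section~5]{F}, the recursive construction of \cite[Section~6]{F} and the tail bounds of \cite[Section~7]{F} all become unnecessary. We do not recover these quantitative results, which are useful for scaling limits.

Several ingredients come from earlier work. Good vertices and the walk induced on them are taken, with a small change of definition, from \cite{F}; see also \cite{BGP,FH}. Spectral gaps are bounded along paths in \cite{Sznitman,F}, and our only change is to put weights in the Cauchy--Schwarz inequality. Deducing positive speed from the spectral radius of an induced walk is an idea of Vir\'ag \cite{Virag}. The independence behind the second observation is used in \cite[Lemmas~8.5 and~8.6]{F} to bound the time in traps, once regeneration has been constructed; here it also yields the regeneration structure. Regeneration times follow Sznitman and Zerner \cite{SZ}, with auxiliary coin tosses as in \cite{CZ,GMP,FK}, and comparing their number with the size of the range goes back to Lyons, Pemantle and Peres \cite{LPP} on trees. The trap used in the zero-speed regime is the single heavy edge of \cite[Lemma~9.1]{F}.

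Section~\ref{notation} fixes the notation. Section~\ref{good} contains the spectral gap and the proof of Proposition~\ref{transience}. We count ladder points in Section~\ref{ladder} and obtain the law of large numbers in Section~\ref{regen}. Sections~\ref{positive} and~\ref{zero} treat the two regimes for the speed.

\section{Notations}\label{notation}

After permuting and reflecting the axes, we may assume that $e_1\cdot\ell\geq\dots\geq e_d\cdot\ell\geq0$. Put $\mu=e_1\cdot\ell>0$, and call $h(x)=x\cdot\ell/\mu$ the \emph{height} of $x$. Then $h(e_1)=1$, and the heights of two neighbors differ by at most $1$. With $\pi_*(x)=\sum_{y\sim x}c_*([x,y])$, we have
\begin{equation}\label{pi}
e^{-\mu}\pi_*(x)e^{2\mu h(x)}\leq\pi^\omega(x)\leq e^{\mu}\pi_*(x)e^{2\mu h(x)}.
\end{equation}

We write $|x|$ for the supremum norm and $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$. Two vertices are \emph{$*$-adjacent} if $|x-y|=1$. Without the star, adjacency and connectedness refer to nearest neighbors. For $V\subset\Z^d$, the boundary $\partial V$ consists of the vertices outside $V$ with a neighbor in $V$. An edge is \emph{inside} $V$ if both its endpoints are in $V$, and it \emph{touches} $V$ if at least one is. The transition probabilities from the vertices of $V$ depend only on the edges touching $V$.

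The walk is irreducible, so it leaves every finite set almost surely. We let $R_N$ be the set of the first $N$ distinct vertices that it visits. We let $L(x)$ be the total number of visits to $x$, and $G^\omega(y,x)=E^\omega_y[L(x)]$. The shift by $n$ steps is $\theta_n$.

The constants $c,C\in(0,\infty)$ are deterministic and may vary from one occurrence to the next. They may depend on $d$, $\ell$ and $P_*$, and on the parameters $K$, $K'$ and $\alpha$ once these have been fixed.

\section{The walk on good vertices}\label{good}

In this section we show that bad vertices form small components and that the walk advances at linear speed when only its visits to good vertices are counted.

\subsection{Bad areas}

Let $K\geq1$. An edge is \emph{$K$-normal} if $c_*(e)\in[1/K,K]$. A vertex is \emph{$K$-open} if all edges touching it are $K$-normal, and \emph{$K$-closed} otherwise. We usually omit $K$. Let
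\[
U=\{e_1,\ e_1+e_2,\ \dots,\ e_1+e_d\}.
\]
A vertex $x$ is \emph{good} if there is an infinite sequence of open vertices $x=x_0,x_1,\dots$ with all increments in $U$, and it is \emph{bad} otherwise. Let $\GOOD$ be the set of good vertices. Let $\BAD(x)$ be the connected component of $x$ in the set of bad vertices, which is empty if $x$ is good.

Goodness depends on infinitely many edges, but badness has a finite witness. A \emph{dead end} is a finite $*$-connected set $S$ such that $y+U\subset S$ for every open $y\in S$. If $x$ is bad, consider all sequences $x=x_0,\dots,x_k$, $k\geq0$, with increments in $U$ and with $x_0,\dots,x_{k-1}$ open. By K\"onig's lemma there are finitely many, and their endpoints form a dead end containing $x$. Taking unions, we see that every finite connected set of bad vertices is contained in a dead end.

For $r\geq1$, let $A_r(x)$ be the event that $x$ belongs to a dead end $S$ with $\max_{y\in S}|y-x|=r-1$. This event depends only on which edges inside $B(x,r)$ are normal. Let $\rho(x)$ be the supremum of the $r$ for which $A_r(x)$ occurs, with $\rho(x)=0$ if there is none. By the previous paragraph, $\rho(x)\geq1$ when $x$ is bad, and
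\begin{equation}\label{enclose}
\BAD(x)\cup\partial\BAD(x)\subset B(x,\rho(x)).
\end{equation}

We use the following contour bound. There is $C_0=C_0(d)$ such that, for every $m$, at most $C_0^m$ finite sets $F\ni0$ have these two properties: $F$ and $F^c$ are $*$-connected, and exactly $m$ pairs in $F\times F^c$ are $*$-adjacent. This is the bound of Babson and Benjamini \cite{BB} on the number of minimal cutsets in a Cayley graph of a finitely presented one-ended group, applied to $\Z^d$ with $*$-adjacency. An elementary treatment is in \cite{Timar}.

\begin{lemma}\label{peierls}
Let $\varepsilon\in(0,1)$. If $K$ is large enough, then $\bP[A_r(0)]\leq\varepsilon^r$ for all $r\geq1$.
\end{lemma}

\begin{proof}
Let $S$ be a dead end realizing $A_r(0)$, and let $F$ be the complement of the infinite $*$-component of $S^c$. Then $F$ is one of the sets just counted, for some $m$. We have $m\geq r$, because $F$ meets $r$ parallel lattice hyperplanes orthogonal to some $e_i$ and, as $d\geq2$, each of them contains an edge from $F$ to $F^c$. Let $I$ be the set of vertices of $F$ that are $*$-adjacent to $F^c$. It has at most $m$ elements and is contained in $S$.

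Put $b(u)=\#\{y\in F:y+u\notin F\}$. Then $b(-u)=b(u)$, since $F$ is finite, and $b(u+u')\leq b(u)+b(u')$. As $U$ generates $\Z^d$, there is $C_1=C_1(d)$ such that
\[
m=\sum_{|u|=1}b(u)\leq C_1\max_{u\in U}b(u).
\]
If $u\in U$, then every $y$ counted by $b(u)$ belongs to $I$, and it is closed because $S$ is a dead end. So $I$ contains at least $m/(2C_1)$ closed vertices of the same parity. Vertices of the same parity share no edge, so they are closed independently, each with probability $q=\bP[0\text{ is closed}]$. A union bound over $F$ and over subsets of $I$ gives
\[
\bP[A_r(0)]\leq\sum_{m\geq r}\bigl(2C_0\,q^{1/(2C_1)}\bigr)^m .
\]
Since $q\to0$ as $K\to\infty$, the lemma follows.
\end{proof}

We now fix $K$ so large that
\begin{equation}\label{choice}
\sum_{r\geq1}(2r+1)^d e^{2d\mu r}\,\bP[A_r(0)]\leq\frac18 .
\end{equation}
Then $\rho(0)$ has an exponential tail. By the Borel--Cantelli lemma, for $\bP$-a.e.\ $\omega$ there is $C(\omega)<\infty$ with
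\begin{equation}\label{log}
\rho(x)\leq C(\omega)\ln(2+|x|)\qquad\text{for all }x\in\Z^d.
\end{equation}
Only such environments are considered below. Their bad components are finite, so the walk is in $\GOOD$ at infinitely many times. Let $Y_0,Y_1,\dots$ be its positions at these times.

\subsection{A uniform spectral gap}

\begin{proposition}\label{gap}
There is a deterministic $a\in(0,1)$ such that, for all good $x,y$ and all $k\geq0$,
\[
P^\omega_x[Y_k=y]\leq(1-a)^k\sqrt{\pi^\omega(y)/\pi^\omega(x)}.
\]
In particular, $G^\omega(y,y)\leq1/a$ for every good $y$.
\end{proposition}

\begin{proof}
For finitely supported $f$, let $\mathcal E(f)=\sum_{[y,z]}c^\omega(y,z)(f(z)-f(y))^2$, the sum being over edges. We first prove that, for some deterministic $a\in(0,1)$,
\begin{equation}\label{hardy}
a\sum_{x\in\GOOD}\pi^\omega(x)f(x)^2\leq\mathcal E(f).
\end{equation}
Given a good $x$, choose a sequence as in the definition, and split each increment $e_1+e_i$ into a step $e_1$ followed by a step $e_i$. This gives a nearest-neighbor path $x=z_0,z_1,\dots$ with $h(z_j)\geq h(x)+j/2$. Each of its edges touches an open vertex and is therefore normal. As $x$ is open, \eqref{pi} gives $c^\omega(z_j,z_{j+1})\geq c\,e^{\mu j}\pi^\omega(x)$. We write $f(x)$ as a telescoping sum and apply the Cauchy--Schwarz inequality with the summable weights $e^{-\mu j/2}$:
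\begin{align*}
\pi^\omega(x)f(x)^2
&\leq C\pi^\omega(x)\sum_{j\geq0}e^{\mu j/2}\bigl(f(z_{j+1})-f(z_j)\bigr)^2\\
&\leq C\sum_{j\geq0}e^{-\mu j/2}c^\omega(z_j,z_{j+1})\bigl(f(z_{j+1})-f(z_j)\bigr)^2 .
\end{align*}
For each $j$, a given edge equals $[z_j,z_{j+1}]$ for at most $(2j+1)^d$ starting points $x$. Since $\sum_j(2j+1)^de^{-\mu j/2}<\infty$, summing over $x$ proves \eqref{hardy}.

Now kill the walk when it leaves a finite box $B$. For $x,y\in B\cap\GOOD$, let $Q(x,y)$ be the probability, starting from $x$, that the walk survives until its next visit to $\GOOD$ and that this visit is at $y$. By path reversal, $Q$ is self-adjoint for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\pi^\omega)$. Given $f$ on $B\cap\GOOD$, extend it by
\[
\bar f(z)=E^\omega_z\bigl[f(Y_0);\ \text{the walk reaches $\GOOD$ without leaving $B$}\bigr].
\]
We have $\bar f=0$ outside $B$, $p^\omega\bar f=\bar f$ on $B\setminus\GOOD$, and $p^\omega\bar f=Qf$ on $B\cap\GOOD$. Hence, by \eqref{hardy},
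\[
\langle f,f-Qf\rangle=\langle\bar f,\bar f-p^\omega\bar f\rangle=\mathcal E(\bar f)\geq a\langle f,f\rangle .
\]
As $Q$ has nonnegative entries, $|\langle f,Qf\rangle|\leq\langle|f|,Q|f|\rangle\leq(1-a)\langle f,f\rangle$, and so $\|Q\|\leq1-a$. Therefore
\[
\pi^\omega(x)Q^k(x,y)=\langle\mathbf 1_x,Q^k\mathbf 1_y\rangle\leq(1-a)^k\sqrt{\pi^\omega(x)\pi^\omega(y)}.
\]
Letting $B$ increase to $\Z^d$ proves the first claim. For the second, take $x=y$ and sum over $k$.
\end{proof}

\subsection{Directional transience}

The next lemma contains Proposition~\ref{transience}. Put $\delta=a/(2\mu)$.

\begin{lemma}\label{linear}
$\PR$-almost surely, $h(Y_k)\geq\delta k$ for all large $k$, and $h(X_n)\to\infty$.
\end{lemma}

\begin{proof}
Fix $\omega$. Between $Y_k$ and $Y_{k+1}$ the walk can only visit one bad component, which is adjacent to $Y_k$. By \eqref{enclose} and \eqref{log}, this part of the trajectory, including $Y_{k+1}$, stays within distance $C'(\omega)\ln(2+|Y_k|)$ of $Y_k$. It follows that $|Y_k|\leq k^2$ for all large $k$. By Proposition~\ref{gap} and \eqref{pi}, for every good $x$,
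\[
P^\omega_x\bigl[|Y_k|\leq k^2,\ h(Y_k)<\delta k\bigr]\leq C(2k^2+1)^d\,e^{-ak}e^{\mu(\delta k-h(x))},
\]
which is summable in $k$. Conditioning on $Y_0$ and using the Borel--Cantelli lemma gives the first claim. The second follows, since between $Y_k$ and $Y_{k+1}$ the height of the walk is at least $h(Y_k)-O(\ln k)$.
\end{proof}

\section{Counting open ladder points}\label{ladder}

We call $X_n$ a \emph{ladder point} if $h(X_j)<h(X_n)$ for all $j<n$. The walk can regenerate at a ladder point, but without uniform ellipticity its chance of doing so is bounded below only if the surrounding conductances are moderate. Our goal here is to find of order $N$ such points in $R_N$. The tool is the following lemma.

\begin{lemma}\label{sampling}
Let $r\geq1$. For each $x\in\Z^d$, let $Z_x\geq0$ be a function of the conductances inside $B(x,r)$, and suppose that all the $Z_x$ have the same mean. Then
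\[
\ES\Bigl[\sum_{x\in R_N}Z_x\Bigr]\leq
\ES\Bigl[\sum_{x\in\Z^d}Z_x\,\ind{R_N\cap B(x,r)\neq\varnothing}\Bigr]\leq(2r+1)^dN\,\bE[Z_0].
\]
\end{lemma}

\begin{proof}
The first inequality is clear. The quantity $P^\omega_0[R_N\cap B(x,r)\neq\varnothing]$ is the total probability of the finite paths from $0$ that have at most $N$ distinct vertices and enter $B(x,r)$ for the first time at their last position. All steps of such a path start outside the box. So this quantity does not depend on the edges inside the box, and it is independent of $Z_x$. The middle term therefore equals $\bE[Z_0]$ times the expected number of vertices within distance $r$ of $R_N$.
\end{proof}

\begin{lemma}\label{many}
There are $K'\geq K$ and $c>0$ such that, for all large $N$, the expected number of $K'$-open ladder points in $R_N$ is at least $cN$.
\end{lemma}

\begin{proof}
If $x$ is bad, then $A_r(x)$ occurs for some $r\geq1$. By Lemma~\ref{sampling} and \eqref{choice}, the expected number of bad vertices in $R_N$ is at most $N/8$. So with probability at least $3/4$, half or more of the vertices of $R_N$ are good. For large $N$, this implies $Y_{\lceil N/3\rceil}\in R_N$. By Lemma~\ref{linear}, for large $N$ the set $R_N$ thus contains a vertex of height at least $\delta N/3$ with probability at least $1/2$. Each step raises the height by at most $1$, so the expected number of ladder points in $R_N$ is at least $\delta N/6$.

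By Lemma~\ref{sampling} with $r=1$, the expected number of $K'$-closed vertices in $R_N$ is at most $3^dN\,\bP[0\text{ is $K'$-closed}]$. Since $\delta$ does not depend on $K'$, this is less than $\delta N/12$ for $K'$ large.
\end{proof}

We fix such a $K'$ and call the $K'$-open vertices \emph{regular}. The words good and bad still refer to $K$.

\section{Regeneration times}\label{regen}

We now cut the trajectory into i.i.d.\ blocks, and deduce from Lemma~\ref{many} that the number of vertices in a block has finite mean. This is enough for the law of large numbers.

Choose $\kappa>0$ such that $p^\omega(x,x+e_1)\geq\kappa$ whenever $x$ is regular. Each time the walk steps from a regular vertex $x$ to $x+e_1$, we \emph{mark} the step with probability $\kappa/p^\omega(x,x+e_1)$, using an independent coin. No other step is marked. The probability of making a marked step from $x$ is then exactly $\kappa\ind{x\text{ is regular}}$, and the probability of any step from $x$, marked or not, depends only on the edges touching $x$. From now on paths carry their marks. A \emph{path event} is an event determined by the sequence of increments and marks.

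\subsection{Never backtracking}

Let
\[
D=\{h(X_n)\geq h(X_0)\text{ for all }n\},\qquad
\PR'=\PR[\,\cdot\mid -e_1\text{ is regular}],\qquad\beta=\PR'[D].
\]

\begin{lemma}\label{transfer}
Let $A$ be a path event with $\theta_1^{-1}A=A$. If $\PR'[A\cap D]=0$, then $\PR[A]=0$. In particular, $\beta>0$.
\end{lemma}

\begin{proof}
Since $P^\omega_0[A\cap D]\geq p^\omega(0,e_1)P^\omega_{e_1}[A\cap D]$, the variable $P^\omega_{e_1}[A\cap D]$ vanishes a.s.\ on the event that $-e_1$ is regular. It is independent of this event, because it depends only on the edges touching $\{h\geq1\}$. So it vanishes a.s., and by translation invariance so does $P^\omega_x[A\cap D]$ for every $x$. The Markov property now gives $\PR[A\cap\theta_n^{-1}D]=0$ for every $n$. By Lemma~\ref{linear}, the height of the walk a.s.\ attains its minimum, so $\theta_n^{-1}D$ occurs for some $n$. Hence $\PR[A]=0$. For the last claim, let $A$ be the whole space.
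\end{proof}

We set $\hP=\PR'[\,\cdot\mid D]$, which is absolutely continuous with respect to $\PR$. By the lemma, a shift-invariant path event that holds $\hP$-a.s.\ also holds $\PR$-a.s.

\subsection{Independence of the blocks}

A finite path $w=(w_0,\dots,w_n)$ with $n\geq1$ is \emph{admissible} if its last step is marked and $h(w_j)<h(w_{n-1})$ for all $j<n-1$. We call $n$ a \emph{regeneration time} if $(X_0,\dots,X_n)$ is admissible and $\theta_n^{-1}D$ occurs. Let $\tau_0=0$, and let $\tau_k$ be the $k$th regeneration time, or $\infty$ if there are fewer than $k$. The $k$th \emph{block} is the sequence of steps made between $\tau_{k-1}$ and $\tau_k$. We write $[w]$ for the event that the walk begins with $w$.

\begin{lemma}\label{factor}
Let $w$ be an admissible path of length $n$ from $0$, and let $A$ be a path event. For $\mathbb Q=\PR$ and for $\mathbb Q=\PR'$,
\begin{equation}\label{product}
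\mathbb Q\bigl[[w]\cap\theta_n^{-1}(A\cap D)\bigr]=\mathbb Q\bigl[[w]\bigr]\,\beta\,\hP[A].
\end{equation}
Under either $\PR$ or $\hP$, given that $\tau_1<\infty$ and given the first block, the steps after $\tau_1$ have law $\hP$. Under $\hP$, the blocks form an i.i.d.\ sequence, stopped at the first infinite block if there is one.
\end{lemma}

\begin{proof}
Let $y=w_{n-1}$, so that $w_n=y+e_1$ and $h(y)\geq0$. The quenched probability of the event in \eqref{product} is
\[
W(\omega)\cdot\kappa\ind{y\text{ is regular}}\cdot P^\omega_{y+e_1}[A\cap D],
\]
where $W$ is the probability of the first $n-1$ steps of $w$. The factor $W$ depends only on the edges touching $\{h<h(y)\}$. This remains true if we multiply it by the density of $\PR'$ with respect to $\PR$. The last factor depends only on the edges touching $\{h\geq h(y)+1\}$. These two sets of edges are disjoint, and the conductances are still independent when we condition on $y$ being regular. Under this conditioning the last factor has mean $\PR'[A\cap D]=\beta\hP[A]$, which proves \eqref{product}.

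Suppose that $n$ is a regeneration time. Then every position from time $n$ on is strictly higher than every position before time $n$. So the first $n$ steps determine whether $D$ holds and whether $n=\tau_1$, and the regeneration times after $n$ are those of the shifted walk. In particular, each of the events $[w]\cap\{\tau_1=n\}$ and $[w]\cap\{\tau_1=n\}\cap D$ is either empty or equal to $[w]\cap\theta_n^{-1}D$. The second claim now follows from \eqref{product}, and the third by iteration.
\end{proof}

\subsection{The number of vertices in a block}

Let $\sigma_k$ be the number of distinct vertices visited at times in $[\tau_{k-1},\tau_k)$. It is infinite if the $k$th block is infinite. Different blocks give disjoint sets of vertices, so
\[
J_N=\max\{k\geq0:\sigma_1+\dots+\sigma_k\leq N\}
\]
is the number of regeneration times $n$ with $X_{n-1}\in R_N$. By Lemma~\ref{factor} and the strong law of large numbers,
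\begin{equation}\label{renewal}
J_N/N\to1/\hE[\sigma_1],\qquad\hP\text{-a.s.},
\end{equation}
where $1/\infty=0$. This includes the case where $\hP[\tau_1=\infty]>0$, in which $J_N$ is a.s.\ bounded.

\begin{lemma}\label{size}
We have $\hE[\sigma_1]<\infty$. In particular, $\hP$-a.s.\ all the $\tau_k$ are finite.
\end{lemma}

\begin{proof}
A regular ladder point is followed by a marked step with probability $\kappa$. Summing \eqref{product} over the admissible paths whose positions before the last take at most $N$ distinct values, we get
\[
\ES[J_N]=\kappa\beta\,\ES\bigl[\#\{\text{regular ladder points in }R_N\}\bigr]\geq cN
\]
for large $N$, by Lemma~\ref{many}. Removing the first block and using Lemma~\ref{factor} gives $\ES[J_N]\leq1+\hE[J_N]$. Since $J_N\leq N$, bounded convergence shows that the limit in \eqref{renewal} is positive.
\end{proof}

\subsection{Law of large numbers}

We have $|X_{\tau_1}|\leq\sigma_1$ and $h(X_{\tau_1})\geq1$. So $\bar x=\hE[X_{\tau_1}]$ is well defined and $\bar x\cdot\vec\ell>0$. Let $k_n=\max\{k:\tau_k\leq n\}$.

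\begin{proposition}\label{LLN}
We have $X_n/k_n\to\bar x$, $\hP$-a.s., and
\[
\frac{X_n}n\to v:=\frac{\bar x}{\hE[\tau_1]},\qquad\PR\text{-a.s.},
\]
where $v=0$ if $\hE[\tau_1]=\infty$.
\end{proposition}

\begin{proof}
Under $\hP$, the strong law gives $X_{\tau_k}/k\to\bar x$, $\sigma_k/k\to0$ and $\tau_k/k\to\hE[\tau_1]\in[1,\infty]$. Since $k_n\to\infty$ and $|X_n-X_{\tau_{k_n}}|\leq\sigma_{k_n+1}$, we obtain $X_n/k_n\to\bar x$. Since $\tau_{k_n}\leq n<\tau_{k_n+1}$, we obtain $n/k_n\to\hE[\tau_1]$. Thus $X_n/n\to v$ holds $\hP$-a.s., and by Lemma~\ref{transfer} it holds $\PR$-a.s.
\end{proof}

\section{Positive speed regime}\label{positive}

It remains to compare $\tau_1$ with $c_*$. In this section we prove the upper bound. We include fractional moments, since they need no extra work and will give the exponent in the zero-speed regime.

\begin{proposition}\label{upper}
Let $\alpha\in(0,1]$. If $E_*[c_*^\alpha]<\infty$, then $\hE[\tau_1^\alpha]<\infty$.
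\end{proposition}

With $\alpha=1$, this and Proposition~\ref{LLN} prove part (1) of Theorem~\ref{main}.

\begin{proof}
\emph{Step 1: Time spent at one vertex.} Fix $\omega$ and $x\notin\BAD(0)$. Let $V=\{x\}$ if $x$ is good, and $V=\partial\BAD(x)$ otherwise. Then $V$ consists of good vertices of $B(x,\rho(x))$, and the walk started at $0$ cannot visit $x$ before it hits $V$. For $y\in V$, reversibility, Proposition~\ref{gap} and \eqref{pi} give
\[
G^\omega(y,x)=\frac{\pi^\omega(x)}{\pi^\omega(y)}\,G^\omega(x,y)
\leq\frac{\pi^\omega(x)}{\pi^\omega(y)}\,G^\omega(y,y)\leq C\pi_*(x)e^{2d\mu\rho(x)}.
\]
If $x\in R_N$, then $R_N$ meets $V$, and the latter event is determined at the hitting time of $V$. By the strong Markov property at that time and Jensen's inequality,
\begin{equation}\label{onesite}
E^\omega_0\bigl[L(x)^\alpha\ind{x\in R_N}\bigr]\leq
C\pi_*(x)^\alpha e^{2d\mu\rho(x)}\,P^\omega_0[R_N\cap B(x,\rho(x))\neq\varnothing].
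\end{equation}

\emph{Step 2: Time spent in $R_N$.} We sum \eqref{onesite} over $x$, average over $\omega$, and split according to the value of $\rho(x)$. A vertex with $\rho(x)=0$ is good, so it has $\pi_*(x)\leq2dK$; these vertices contribute at most $CN$. For $r\geq1$ we have $\{\rho(x)=r\}\subset A_r(x)$, and we apply Lemma~\ref{sampling} to $Z_x=\pi_*(x)^\alpha\mathbf 1_{A_r(x)}$.

To bound $\bE[Z_0]$, condition on the set of $K$-normal edges, which determines $A_r(0)$. The conditional mean of $c_*(e)^\alpha$ is at most $K^\alpha$ if $e$ is normal. Otherwise it equals $E_*[c_*^\alpha\mid c_*\notin[1/K,K]]$, a finite constant. Since $\pi_*(0)^\alpha\leq\sum_{y\sim0}c_*([0,y])^\alpha$, we get $\bE[Z_0]\leq C\bP[A_r(0)]$. Therefore, by \eqref{choice},
\[
\ES\Bigl[\sum_{x\in R_N\setminus\BAD(0)}L(x)^\alpha\Bigr]
\leq CN+CN\sum_{r\geq1}(2r+1)^de^{2d\mu r}\,\bP[A_r(0)]\leq CN.
\]
The set $\BAD(0)$ is finite and the walk is transient, so the omitted vertices have an a.s.\ finite total contribution. By Fatou's lemma,
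\begin{equation}\label{fatou}
\liminf_{N\to\infty}\frac1N\sum_{x\in R_N}L(x)^\alpha<\infty
\end{equation}
holds $\PR$-a.s., and hence $\hP$-a.s.

\emph{Step 3: Conclusion.} The duration of a block is the sum of $L(x)$ over its $\sigma_k$ vertices, and the vertices of the first $J_N$ blocks belong to $R_N$. As $\alpha\leq1$,
\[
\frac1N\sum_{k=1}^{J_N}(\tau_k-\tau_{k-1})^\alpha\leq\frac1N\sum_{x\in R_N}L(x)^\alpha .
\]
By \eqref{renewal}, Lemma~\ref{size} and the strong law, the left side tends $\hP$-a.s.\ to $\hE[\tau_1^\alpha]/\hE[\sigma_1]$. This limit is finite by \eqref{fatou}.
\end{proof}

\section{Zero-speed regime}\label{zero}

\subsection{Trapping by one edge}

An edge of large conductance $\xi$, surrounded by moderate ones, holds the walk for a time of order $\xi$. Placing such an edge at the origin gives the lower bound on $\tau_1$.

\begin{proposition}\label{lower}
There is $c>0$ such that $\hP[\tau_1>t]\geq c\,P_*[c_*>t]$ for all $t\geq1$.
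\end{proposition}

In particular $\hE[\tau_1]=\infty$ when $E_*[c_*]=\infty$. With Proposition~\ref{LLN}, this proves part (2) of Theorem~\ref{main}.

\begin{proof}
Put $\xi=c_*([0,e_1])$. Let $\Gamma$ be the event that $\xi>t$ and that all the other edges touching $\{-e_1,0,e_1\}$ are $K'$-normal. Then $\bP[\Gamma]\geq cP_*[c_*>t]$. On $\Gamma$, the vertex $-e_1$ is regular and
\[
\min\{p^\omega(0,e_1),\,p^\omega(e_1,0)\}\geq(1+C/\xi)^{-1}\geq e^{-C/\xi},\qquad p^\omega(e_1,2e_1)\geq c/\xi .
\]
For an integer $j\in[\xi,3\xi]$, consider the trajectory that makes $j$ round trips from $0$ to $e_1$ and then steps to $e_1$ and to $2e_1$, with arbitrary marks. Its quenched probability is at least $c/\xi$. There are at least $\xi$ such $j$, and the corresponding events are disjoint. So on $\Gamma$ the walk begins in one of these ways with probability at least $c$.

If it then stays in $\{h\geq2\}$, the event $D$ occurs. Moreover $\tau_1>2j>t$, because $X_{2j}=0$ while the height is at least $1$ from time $\tau_1$ on. Hence
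\[
\hP[\tau_1>t]\geq\PR[\Gamma\cap D\cap\{\tau_1>t\}]\geq c\,\bE\bigl[\mathbf 1_\Gamma\,P^\omega_{2e_1}[D]\bigr]=c\,\beta\,\bP[\Gamma].
\]
For the equality, note that the edges touching $\{h\geq2\}$ have the same law given $\Gamma$ as given that $e_1$ is regular.
\end{proof}

\subsection{The polynomial order of the displacement}

\begin{proof}[Proof of part (3) of Theorem~\ref{main}]
Necessarily $\gamma\in[0,1)$. We first show that $\ln k_n/\ln n\to\gamma$, $\hP$-a.s.

If $0<\alpha<\gamma$, then $E_*[c_*^\alpha]<\infty$. By Proposition~\ref{upper} and the strong law,
\[
n^\alpha\leq\tau_{k_n+1}^\alpha\leq\sum_{k=1}^{k_n+1}(\tau_k-\tau_{k-1})^\alpha=O(k_n),\qquad\hP\text{-a.s.}
\]
Thus $\liminf\ln k_n/\ln n\geq\gamma$. When $\gamma=0$ this inequality is trivial.

Now let $\alpha>\gamma$. If $k_n\geq n^\alpha$, then each of the first $\lceil n^\alpha\rceil$ blocks lasts at most $n$ steps. By Proposition~\ref{lower},
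\[
\hP[k_n\geq n^\alpha]\leq\exp\bigl(-c\,n^\alpha P_*[c_*>n]\bigr)=\exp\bigl(-n^{\alpha-\gamma+o(1)}\bigr),
\]
which is summable in $n$. The Borel--Cantelli lemma gives $\limsup\ln k_n/\ln n\leq\gamma$.

By Proposition~\ref{LLN}, $X_n\cdot\vec\ell/k_n$ has a positive limit $\hP$-a.s. So the event
\[
\Bigl\{X_n\cdot\vec\ell\to\infty\ \text{ and }\ \ln(X_n\cdot\vec\ell\,)/\ln n\to\gamma\Bigr\}
\]
holds $\hP$-a.s. It is a shift-invariant path event, so by Lemma~\ref{transfer} it holds $\PR$-a.s.
\end{proof}

\end{document}
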